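\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator\supp{supp}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Local data uniqueness for the polyharmonic operator]{A short proof of local data uniqueness for the polyharmonic operator with anisotropic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
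Bhattacharyya and Kumar showed that the tensor coefficients of a perturbed polyharmonic operator are determined by local boundary data when the inaccessible part of the boundary is flat. We give a short, self-contained proof of their theorem. It rests on one Fourier series estimate, one family of solutions with a monomial amplitude, and a count of the roots of a polynomial in one variable. Momentum ray transforms, transport equations, adjoint solutions and induction on the coefficients are not needed. The argument also covers bounded measurable coefficients and certain perturbations of order up to $2m-2$.
\end{abstract}

\subjclass[2020]{Primary 35R30, 31B20, 31B30, 35J40.}
\keywords{Calder\'on problem, polyharmonic operator, anisotropic perturbation, local data.}

\maketitle

\section{Introduction}

Fix integers $n\geq3$ and $m\geq2$, and a bounded domain $\Omega\subset\R^n$ with smooth boundary. This article concerns the operator
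\begin{equation}\label{Operator}
\Lc=(-\Delta)^m+Q,\qquad
Q=\sum_{j=1}^{m}\ \sum_{i_1,\dots,i_j=1}^{n}A^j_{i_1\cdots i_j}(x)D_{i_1}\cdots D_{i_j}+q(x).
\end{equation}
Here $D=-\I\nabla$, each $A^j\in C_c^\infty(\Omega,\Cx^{n^j})$ is a symmetric tensor field, and $q\in L^\infty(\Omega,\Cx)$. The problem is to determine all the $A^j$ and $q$ from measurements that avoid a flat part of $\partial\Omega$. Uniqueness is a theorem of Bhattacharyya and Kumar \cite{BK24}, and our purpose is to prove it more simply.

Questions of this type originate with Calder\'on \cite{Cal80}, and their basic tool is the complex geometric optics (CGO) solutions of Sylvester and Uhlmann \cite{SU87}. First order perturbations of $(-\Delta)^m$ were determined by Krupchyk, Lassas and Uhlmann \cite{KLU12,KLU14}. Perturbations of higher order were then treated in \cite{GK16,BG19,BKS23}.

We now describe the measurements. Let $\nu$ be the outer unit normal, put $\Hc=\prod_{j=0}^{m-1}H^{2m-2j-\frac12}(\partial\Omega)$, and for $u\in H^{2m}(\Omega)$ write
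\[
\gamma u=\big((-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1},\qquad
\gamma^{\#}u=\big(\partial_\nu(-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1}.
\]

\begin{assumption}\label{Assumption}
The only $u\in H^{2m}(\Omega)$ with $\Lc u=0$ and $\gamma u=0$ is $u=0$.
\end{assumption}

Under this assumption
\begin{equation}\label{Direct}
u\mapsto(\Lc u,\gamma u)\quad\text{is an isomorphism from } H^{2m}(\Omega)\text{ onto }L^2(\Omega)\times\Hc.
\end{equation}
For $Q=0$ one sees this by solving $m$ Dirichlet problems for $\Delta$ in succession. The Fredholm alternative extends it to every $Q$ of order less than $2m$ with bounded coefficients. For $f\in\Hc$, let $u_f$ solve $\Lc u_f=0$, $\gamma u_f=f$. The Dirichlet-to-Neumann (D-N) map is $\Nc f=\gamma^{\#}u_f$.

\subsection{Statement of the main result}

We write $x=(x',x_n)$ and assume throughout that
\begin{equation}\label{Geometry}
\Omega\subset\{x_n>0\},\qquad \Gamma_0=\partial\Omega\cap\{x_n=0\},\qquad \Gamma=\partial\Omega\setminus\Gamma_0.
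\end{equation}
A tilde marks the objects attached to a second operator $\wt\Lc=(-\Delta)^m+\wt Q$.

\begin{definition}
The field $A^m$ is partially isotropic if it is the symmetrized product $\overline A^{m-2}\odot\delta$ of a symmetric $(m-2)$-tensor field and the Kronecker tensor.
\end{definition}

\begin{theorem}[\cite{BK24}]\label{Main}
Assume \eqref{Geometry}. Let $\Lc$ and $\wt\Lc$ be of the form \eqref{Operator} and satisfy Assumption \ref{Assumption}, with $A^m$ and $\wt A^m$ partially isotropic. Suppose that
\[
(\Nc f)|_\Gamma=(\wt\Nc f)|_\Gamma\quad\text{for every }f\in\Hc\text{ with }\supp f\subset\Gamma.
\]
Then $A^j=\wt A^j$ on $\overline\Omega$ for $1\leq j\leq m$, and $q=\wt q$ in $L^\infty(\Omega)$.
\end{theorem}

If one takes $\Gamma_0$ to be the relative interior of the flat part instead, then $\Gamma$ becomes larger and the hypothesis stronger. That convention is therefore covered as well.

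The proof becomes short once the Laplacian is counted as a single derivative.

\begin{definition}
A differential operator has weight at most $d$ if it is a finite sum of terms $c(x)D^\alpha(-\Delta)^l$ with $c\in L^\infty$ and $|\alpha|+l\leq d$.
\end{definition}

If $A^m$ is partially isotropic, the part of $Q$ of order $m$ equals
\[
\sum\overline A^{m-2}_{i_1\cdots i_{m-2}}(x)D_{i_1}\cdots D_{i_{m-2}}(-\Delta).
\]
Its coefficients are bounded, because multiplication by $\delta$ is an injective linear map on symmetric tensors. Thus $Q$ has weight at most $m-1$, and we shall obtain Theorem \ref{Main} from the following statement.

\begin{theorem}\label{General}
Assume \eqref{Geometry}. Let $Q$ and $\wt Q$ be any operators of weight at most $m-1$ in $\Omega$ such that $\Lc$ and $\wt\Lc$ satisfy Assumption \ref{Assumption}. If $(\Nc f)|_\Gamma=(\wt\Nc f)|_\Gamma$ for every $f\in\Hc$ that vanishes a.e.\ on $\Gamma_0$, then $Q=\wt Q$.
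\end{theorem}

Here the coefficients need not be continuous or vanish near $\partial\Omega$, and terms such as $c(x)\Delta^{m-1}$ are allowed.

Reflection across a flat inaccessible boundary is due to Isakov \cite{Isa07}. Yang \cite{Yan14} applied it to first order perturbations of $\Delta^2$. The proof in \cite{BK24} combines it with the method of Bhattacharyya, Krishnan and Sahoo \cite{BKS23}. In that method a semiclassical Carleman estimate yields CGO solutions for $\Lc$ and for the adjoint of $\wt\Lc$, each with $m$ amplitudes that solve a chain of transport equations. An injectivity theorem for momentum ray transforms is then applied repeatedly, inside a nested induction. Sahoo and Salo \cite{SS23} use the same transforms for the linearized problem. Brown, Faraco and Gauthier \cite{BFG25} treat full data and distributional perturbations of order less than $m/2$. They work with a contraction argument, the Fourier transform and a structure theorem for symmetric tensors, and the first two of these also appear below. The recent results \cite{UW26,Ope26} on small boundary patches concern second order equations and play no role here.

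Our argument runs as follows. Suppose that $P=\wt Q-Q$ is not zero. A single CGO solution with null direction $\theta$ isolates a nonzero leading part $p(x,\theta)$ of $P$, of degree less than $m$ in $\theta$. Equality of the data produces a compactly supported solution of an equation that has this part in its source. Taking the Fourier transform of the equation gives
\[
|\wh p(\xi,\theta)|\leq C_\xi\,|\theta\cdot\xi|^m .
\]
Along a circle of null directions the right side has $2m$ zeros, counted with multiplicity, whereas $\wh p$ is a trigonometric polynomial of degree less than $m$. Hence $p=0$, a contradiction. This inequality, with its constant independent of $\theta$, is what replaces both the adjoint solutions and the tensor tomography.

Several devices are borrowed, although we prove what we need of each. The shifted Fourier series are H\"ahner's \cite{Hah96}. Sorting a perturbation by powers of $\Delta$, and separating these powers with polynomial amplitudes, comes from \cite{BKS23,SS23,BK24}. The reflection is that of \cite{Isa07,Yan14,BK24}. A weighted estimate was applied to the difference of two solutions already by Bukhgeim and Uhlmann \cite{BU02}. We take for granted only elementary Fourier analysis and the standard Sobolev theory of the Laplacian.

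Section \ref{Sec_Prelim} contains three lemmas: the estimate, the CGO solutions and the count of roots. Section \ref{Sec_Proof} brings in the boundary data and proves both theorems.

\section{Preliminary results}\label{Sec_Prelim}

Fix a ball $B=\{|x|<R\}$ containing $\overline\Omega$, and let $\|\cdot\|$ be the norm of $L^2(B)$. In this section all operators have coefficients in $L^\infty(B)$, and $\Lc=(-\Delta)^m+Q$ with $Q$ of weight at most $m-1$. The dot product on $\Cx^n$ is bilinear.

For a unit vector $\omega\in\mathbb S^{n-2}\subset\R^{n-1}$ put
\[
\theta=\theta(\omega)=(\I\omega,1)\in\Cx^n,\qquad\text{so that}\quad\theta\cdot\theta=0.
\]
For $\tau\geq1$ and a differential operator $P$ we write
\[
P_\tau=e^{-\I\tau\theta\cdot x}Pe^{\I\tau\theta\cdot x}=P(x,D+\tau\theta),\qquad
S=(-\Delta)_\tau=D\cdot D+2\tau\,\theta\cdot D.
\]
Constants may depend on $R$ and on the operators involved, but \emph{never on $\tau$ or $\omega$}.

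\subsection{An interior estimate}

\begin{lemma}\label{Lem_Estimate}
There is a constant $\tau_0$ such that, for $\tau\geq\tau_0$ and $\omega\in\mathbb S^{n-2}$, there is a linear map $G:L^2(B)\to H^{2m}(B)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\Lc_\tau GF=F$ for all $F\in L^2(B)$.
\item $G\Lc_\tau v=v$ for all $v\in H^{2m}(B)$ with compact support in $B$.
\item $\|P_\tau GF\|\leq C\tau^{d-m}\|F\|$ if $P$ has weight at most $d$, where $0\leq d\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $b_1=(\omega,0)$ to an orthonormal basis $b_1,\dots,b_n$ of $\R^n$. Extend all coefficients by zero to the cube $K=\{x:|x\cdot b_j|<R\text{ for all }j\}\supset B$. The functions
\[
e^{\I\kappa\cdot x},\qquad \kappa\in\frac{\pi}{R}\Big(\frac12b_1+\mathbb Zb_1+\dots+\mathbb Zb_n\Big),
\]
form an orthogonal basis of $L^2(K)$. Let $X\subset H^{2m}(K)$ consist of the series $\sum v_\kappa e^{\I\kappa\cdot x}$ with $\sum(1+|\kappa|)^{4m}|v_\kappa|^2<\infty$. Integration by parts shows that $X$ contains every $H^{2m}$ function with compact support in $K$.

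On $X$, the operator $S$ multiplies $v_\kappa$ by
\[
s_\kappa=|\kappa|^2+2\tau\kappa_n+2\I\tau\,\kappa\cdot b_1 .
\]
Since $|\kappa\cdot b_1|\geq\pi/(2R)$ and $\tau\geq1$, we have
\begin{equation}\label{Symbol}
|s_\kappa|\geq\frac{\pi\tau}{R},\qquad
|\kappa+\tau\theta|^2=\operatorname{Re}s_\kappa+2\tau^2\leq C|s_\kappa|^2 .
\end{equation}
As $s_\kappa\neq0$, and $s_\kappa/|\kappa|^2\to1$ when $|\kappa|\to\infty$, the map $S^m:X\to L^2(K)$ is bijective. For $|\alpha|+l\leq d\leq m$, \eqref{Symbol} gives
\[
\big|(\kappa+\tau\theta)^\alpha s_\kappa^{\,l-m}\big|\leq C|s_\kappa|^{|\alpha|+l-m}\leq C\tau^{d-m}.
\]
By Parseval's identity, $P_\tau S^{-m}$ therefore has norm at most $C\tau^{d-m}$ on $L^2(K)$.

In particular $Q_\tau S^{-m}$ has norm at most $C/\tau$, which is less than $1/2$ for $\tau\geq\tau_0$. Then $\Lc_\tau=(I+Q_\tau S^{-m})S^m:X\to L^2(K)$ has the two-sided inverse $S^{-m}(I+Q_\tau S^{-m})^{-1}$, whose second factor has norm at most $2$. Define $GF$ by extending $F$ by zero to $K$, applying this inverse, and restricting to $B$. Properties (i)--(iii) follow.
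\end{proof}

\subsection{Construction of complex geometric optics solutions}

By a \emph{reduced symbol of degree $k$} we mean a function
\begin{equation}\label{Reduced}
p(x,z)=\sum_{|\alpha|=k,\ \alpha_n\leq1}c_\alpha(x)z^\alpha,\qquad c_\alpha\in L^\infty(B),\quad z\in\Cx^n.
\end{equation}

\begin{lemma}\label{Lem_CGO}
Let $P\neq0$ have weight at most $m-1$. Then there is a nonzero reduced symbol $p$ of degree less than $m$ with the following property. For all $\tau\geq\tau_0$ and $\omega\in\mathbb S^{n-2}$, the equation $\Lc u=0$ has a solution $u\in H^{2m}(B)$ such that
\begin{equation}\label{CGO}
Pu=e^{\I\tau\theta\cdot x}\big(p(x,\theta)+\rho(x)\big),\qquad\|\rho\|\leq C/\tau .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $D_n^2$ by $-\Delta-D_1^2-\dots-D_{n-1}^2$ does not increase the weight. Doing so as often as possible, we get
\begin{equation}\label{Expansion}
P=\sum_{i+j\leq m-1}p_{ij}(x,D)(-\Delta)^j,
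\end{equation}
with $p_{ij}$ reduced of degree $i$. Let $d$ be the largest value of $i+j$ for which $p_{ij}\neq0$, so that $P$ has weight at most $d$. Let $l$ be the least index with $p_{d-l,l}\neq0$, and put
\[
p=p_{d-l,l},\qquad a(x)=\frac{1}{l!}\Big(\frac{\I x_n}{2}\Big)^l .
\]

On polynomials in $x_n$ the operator $S$ acts as $D_n^2+2\tau D_n$, which lowers the degree. Hence
\[
S^la=\tau^l,\qquad S^ja=0\quad\text{for }j>l,\qquad
\|(D+\tau\theta)^\alpha S^ja\|\leq C\tau^{|\alpha|+j}.
\]
Since $l<m$, it follows that $\Lc_\tau a=Q_\tau a$, and this has norm at most $C\tau^{m-1}$. Set
\[
u=\tau^{-d}e^{\I\tau\theta\cdot x}(a+r),\qquad r=-GQ_\tau a.
\]
Lemma \ref{Lem_Estimate} gives $\Lc u=0$ and $\|P_\tau r\|\leq C\tau^{d-1}$.

It remains to compute $P_\tau a$ from \eqref{Expansion}. The terms with $i+j<d$ have norm at most $C\tau^{d-1}$. Among the terms with $i+j=d$, those with $j<l$ vanish by the choice of $l$, and those with $j>l$ annihilate $a$. The one term left is $p(x,D+\tau\theta)\tau^l=\tau^dp(x,\theta)$. This proves \eqref{CGO}.
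\end{proof}

\subsection{Counting roots}

For $F\in L^2(B)$ and $\xi\in\Cx^n$ let $\wh F(\xi)=\int_Be^{-\I x\cdot\xi}F(x)\,\D x$. This function is entire, and $|\wh F(\xi)|\leq C_\xi\|F\|$. For $p$ as in \eqref{Reduced} we put $\wh p(\xi,z)=\sum\wh{c_\alpha}(\xi)z^\alpha$.

\begin{lemma}\label{Lem_Roots}
Let $p$ be a reduced symbol of degree $k<m$. Suppose that for each $\xi\in\Cx^n$ there is a constant $C_\xi$ such that
\begin{equation}\label{Key}
|\wh p(\xi,\theta(\omega))|\leq C_\xi\,|\theta(\omega)\cdot\xi|^m\qquad\text{for all }\omega\in\mathbb S^{n-2}.
\end{equation}
Then $p=0$.
\end{lemma}

\begin{proof}
Fix $\xi=(\xi',-\I\lambda)$ with $(\xi',\lambda)\in\R^n$ and $|\lambda|<|\xi'|$. Write $\lambda=|\xi'|\cos t_0$ with $0<t_0<\pi$. Because $n\geq3$, every point of $\mathbb S^{n-2}$ lies on a circle
\[
\omega(t)=\frac{\xi'}{|\xi'|}\cos t+\eta\sin t,\qquad \eta\in\mathbb S^{n-2},\quad\eta\perp\xi'.
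\]
On this circle $\theta\cdot\xi=\I|\xi'|(\cos t-\cos t_0)$. The function $e^{\I kt}\,\wh p(\xi,\theta(\omega(t)))$ is a polynomial in $e^{\I t}$ of degree at most $2k<2m$. By \eqref{Key} it vanishes to order at least $m$ at each of the two distinct points $e^{\pm\I t_0}$, so it is zero. Thus $\wh p(\xi,\theta(\omega))=0$ for all $\omega\in\mathbb S^{n-2}$.

Since $p$ is reduced, $\wh p(\xi,z)=g_0(z')+z_ng_1(z')$, where $g_0$ and $g_1$ are homogeneous polynomials of degrees $k$ and $k-1$ (with $g_1=0$ if $k=0$). We have shown that $g_0(\I\omega)+g_1(\I\omega)=0$. The two terms have opposite parity in $\omega$, so each vanishes, and $g_0=g_1=0$ by homogeneity.

Hence each entire function $(\xi',\lambda)\mapsto\wh{c_\alpha}(\xi',-\I\lambda)$ vanishes on the open subset $\{|\lambda|<|\xi'|\}$ of $\R^n$. It then vanishes identically, and so $c_\alpha=0$.
\end{proof}

\section{Proof of the main result}\label{Sec_Proof}

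In the first two subsections we work under the hypotheses of Theorem \ref{General}. We turn the equality of the data into a compactly supported solution, and then derive \eqref{Key} from it.

\subsection{Construction of special solutions}

Write $x^*=(x',-x_n)$ and $u^*(x)=u(x^*)$, and let $\Omega^*$ be the mirror image of $\Omega$. We call $u$ odd if $u^*=-u$. In each term $c(x)D^\alpha(-\Delta)^l$ of $Q$ and $\wt Q$, extend the coefficient to $B$ by
\[
c(x^*)=(-1)^{\alpha_n}c(x)\quad\text{for }x\in\Omega,\qquad c=0\quad\text{outside }\Omega\cup\Omega^*.
\]
The extended operators have weight at most $m-1$ and commute with $u\mapsto u^*$. The same holds for their difference $P=\wt Q-Q$.

\begin{proposition}\label{Prop_Special}
If $u\in H^{2m}(B)$ and $\Lc u=0$, then there is $w\in H^{2m}(B)$, with compact support in $B$, such that $\wt\Lc w=Pu-(Pu)^*$.
\end{proposition}

\begin{proof}
The function $U=u-u^*$ solves $\Lc U=0$. It is a limit in $H^{2m}(B)$ of smooth odd functions, so $\gamma U=0$ a.e.\ on $\Gamma_0$. Let $\wt U\in H^{2m}(\Omega)$ solve $\wt\Lc\wt U=0$, $\gamma\wt U=\gamma U$, and put
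\[
w_j=(-\Delta)^j(U-\wt U)\quad\text{in }\Omega,\qquad0\leq j\leq m.
\]
For $j<m$ we have $w_j\in H^2(\Omega)$ and $w_j=0$ on $\partial\Omega$. The hypothesis on the D-N maps gives $\partial_\nu w_j=0$ on $\Gamma$.

Extend each $w_j$ to an odd function on $\R^n$ that is zero outside $\Omega\cup\Omega^*$. If $\phi\in C_c^\infty(\R^n)$, then $\psi=\phi-\phi^*$ vanishes on $\Gamma_0$. For $j<m$, both $w_j\partial_\nu\psi$ and $\psi\,\partial_\nu w_j$ therefore vanish on $\partial\Omega$, and Green's formula yields
\[
-\int_{\R^n}w_j\Delta\phi\,\D x=-\int_\Omega w_j\Delta\psi\,\D x
=\int_\Omega w_{j+1}\psi\,\D x=\int_{\R^n}w_{j+1}\phi\,\D x .
\]
Thus $w=w_0$ satisfies $(-\Delta)^mw=w_m$ in $\R^n$. Since $w$ and $w_m$ are in $L^2(\R^n)$, Plancherel's theorem shows that $w\in H^{2m}(\R^n)$. Its support lies in $\overline{\Omega\cup\Omega^*}\subset B$.

In $\Omega$ we have $\wt\Lc w=\wt\Lc U=PU$. The functions $\wt\Lc w=w_m+\wt Qw$ and $PU$ are both odd and both zero outside $\Omega\cup\Omega^*$, so they agree a.e.\ in $B$. Finally, $PU=Pu-(Pu)^*$.
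\end{proof}

\subsection{The integral inequality}

\begin{proposition}\label{Prop_Inequality}
If $P\neq0$, then the symbol $p$ of Lemma \ref{Lem_CGO} satisfies \eqref{Key}.
\end{proposition}

\begin{proof}
For large $\tau$, take $u$ from Lemma \ref{Lem_CGO} and the corresponding $w$ from Proposition \ref{Prop_Special}. Put $v=e^{-\I\tau\theta\cdot x}w$ and $F=\wt\Lc_\tau v$. Since $\theta\cdot(x^*-x)=-2x_n$, \eqref{CGO} gives
\begin{equation}\label{Source}
F(x)=p(x,\theta)+\rho(x)-e^{-2\I\tau x_n}\big(p(x^*,\theta)+\rho(x^*)\big).
\end{equation}
In particular $\|F\|\leq C$. As $v$ has compact support in $B$, parts (ii) and (iii) of Lemma \ref{Lem_Estimate}, applied to $\wt\Lc$ with $d=0$ and $d=m-1$, show that
\[
\|v\|\leq C\tau^{-m},\qquad\|\wt Q_\tau v\|\leq C\tau^{-1}.
\]

Now fix $\xi\in\Cx^n$ and integrate $F=S^mv+\wt Q_\tau v$ against $e^{-\I x\cdot\xi}$. Integration by parts produces no boundary terms, so
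\[
\wh F(\xi)=(\xi\cdot\xi+2\tau\,\theta\cdot\xi)^m\,\wh v(\xi)+\wh{\wt Q_\tau v}(\xi).
\]
Consequently
\[
|\wh F(\xi)|\leq C_\xi\Big(\big|\tau^{-1}\xi\cdot\xi+2\,\theta\cdot\xi\big|^m+\tau^{-1}\Big),
\]
where $C_\xi$ is independent of $\tau$ and $\omega$. Keep $\omega$ fixed and let $\tau\to\infty$. By \eqref{Source}, the bound $\|\rho\|\leq C/\tau$ and the Riemann--Lebesgue lemma, $\wh F(\xi)\to\wh p(\xi,\theta)$. This gives \eqref{Key}.
\end{proof}

\subsection{Recovering the coefficients}

\begin{proof}[Proof of Theorem \ref{General}]
Suppose that $P\neq0$. Lemma \ref{Lem_CGO} provides a nonzero reduced symbol $p$ of degree less than $m$, and $p$ satisfies \eqref{Key} by Proposition \ref{Prop_Inequality}. This contradicts Lemma \ref{Lem_Roots}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We have seen that $Q$ and $\wt Q$ have weight at most $m-1$. To apply Theorem \ref{General}, we need only pass from data supported in the open set $\Gamma$ to data vanishing on $\Gamma_0$. Since $C_c^\infty(\Gamma)$ is dense in $L^2(\Gamma)$, it suffices to show that
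\begin{equation}\label{Bounded}
\|(\Nc-\wt\Nc)f\|_{L^2(\partial\Omega)}\leq C\|f\|_{L^2(\partial\Omega)},\qquad f=(f_0,\dots,f_{m-1})\in\Hc .
\end{equation}

Let $u_0,\phi\in H^{2m}(\Omega)$ solve $\Delta^mu_0=0$, $\gamma u_0=f$, and $(-\Delta)^m\phi=\overline{u_0}$, $\gamma\phi=0$. By Green's formula, the trace theorem and \eqref{Direct} for $Q=0$,
\[
\|u_0\|_{L^2(\Omega)}^2=-\sum_{j=0}^{m-1}\int_{\partial\Omega}f_j\,\partial_\nu(-\Delta)^{m-1-j}\phi\,\D\sigma
\leq C\|f\|_{L^2(\partial\Omega)}\|u_0\|_{L^2(\Omega)}.
\]
The $A^j$ have compact support in $\Omega$, so interior regularity for $\Delta^mu_0=0$ gives $\|Qu_0\|_{L^2(\Omega)}\leq C\|u_0\|_{L^2(\Omega)}$. Now $\Lc(u_f-u_0)=-Qu_0$ and $\gamma(u_f-u_0)=0$, so \eqref{Direct} yields
\[
\|u_f-u_0\|_{H^{2m}(\Omega)}\leq C\|f\|_{L^2(\partial\Omega)}.
\]
The same bound holds for $\wt u_f-u_0$. Subtracting and applying $\gamma^{\#}$ proves \eqref{Bounded}.

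Theorem \ref{General} now gives $Q=\wt Q$. A symmetric tensor is determined by its associated homogeneous polynomial, so $A^j=\wt A^j$ for $1\leq j\leq m$, and $q=\wt q$.
\end{proof}

\end{document}
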